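\documentclass{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\codim}{codim}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\PW}{\mathrm{PW}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\full}{E_{\max}}

\begin{document}
\title[Fat points at the Landau density]{Sampling and interpolation with fat points\\ at the Landau density}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{94A20; 42C15; 41A05; 14N07}
\keywords{Hermite interpolation; fat point; band-limited function; multichannel sampling}

\begin{abstract}
We find the critical density for the stable recovery of a band-limited function of $n$ variables from its derivatives of order less than $m$. It is Landau's density divided by $\binom{n+m-1}{n}$, and the same number is critical for Hermite interpolation. More generally, we determine all the sampling and interpolation rates of an arbitrary system of bounded measurable filters on a bounded spectrum. We also characterize the filters for which the count of parameters gives the wrong answer.
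\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\RR^n$ be a bounded set of measure $|\Omega|>0$, and write $e(t)=\exp(2\pi i t)$. The Paley--Wiener space $\PW(\Omega)$ consists of the functions $f(x)=\int_\Omega \hat f(\xi)e(x\cdot\xi)\,d\xi$ with $\hat f\in L^2(\Omega)$. This paper concerns the conditions imposed on $\PW(\Omega)$ by fat points.

A \emph{fat point} of multiplicity $m$ records the $\binom{n+m-1}{n}$ derivatives of order less than $m$ at a point. A \emph{fat point scheme} is a formal sum $Y=m_1\Lambda_1+\dots+m_s\Lambda_s$ in which each $\Lambda_p\subset\RR^n$ is \emph{separated}, that is, the distances between its points are bounded below. It defines a bounded operator
$$\PW(\Omega)\to\ell^2,\qquad f\mapsto\big(\partial^\alpha f(\lambda)\big)_{1\le p\le s,\ \lambda\in\Lambda_p,\ |\alpha|<m_p}.$$
We call $Y$ \emph{sampling} if this operator is bounded below, and \emph{interpolating} if it is onto. Since $\PW(\Omega)$ has $|\Omega|$ parameters per unit volume, one expects the threshold for both properties to be $|\Omega|$ conditions per unit volume.

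For simple points this is well understood. Landau \cite{La} proved that the threshold cannot be crossed. It can be approached for compact spectra \cite{Ma,AAC}, and Bownik and van Velthoven \cite{BV} constructed sampling sets of nearly critical density for measurable spectra. For fat points with $n=1$ and $\Omega$ an interval, sharp density conditions are in \cite{GRS}. In algebraic geometry, the asymptotic theorem of Alexander and Hirschowitz \cite{AH} says that general fat points of bounded multiplicity impose the expected number of conditions in large degree, but it contains no estimate of norms.

Much less is known about fat points in $\RR^n$ for $n\ge2$. Petersen and Middleton \cite{PM} studied values and gradients on a lattice; when $\Omega$ is a ball, lattices stay away from the threshold (Remark \ref{lattices}). Adcock, Gataric and Hansen \cite{AGH} gave sufficient conditions in terms of the covering radius. They asked how far their density bounds can be improved, and what happens for nonuniform sets when the derivatives are replaced by general filters, as in the expansion of Papoulis \cite{Pa}. We determine the optimal density in both situations.

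Let $D^-(\Lambda)$ and $D^+(\Lambda)$ be the lower and upper Beurling densities of $\Lambda$, that is, the limits as $t\to\infty$ of the infimum and of the supremum of $\#(\Lambda\cap Q)/t^n$ over the cubes $Q$ of side $t$.

\begin{theorem}\label{fat}
Let $\Omega\subset\RR^n$ be compact with boundary of measure zero. Fix integers $m_1,\dots,m_s\ge1$ and real numbers $\rho_1,\dots,\rho_s>0$, and set $q_p=\binom{n+m_p-1}{n}$. For every large integer $M$ and almost every choice of sets $X_p\subset[0,M)^n$ with $\#X_p=\lfloor\rho_pM^n\rfloor$, the scheme $\sum m_p(X_p+M\ZZ^n)$ is
\begin{itemize}
\item sampling, if $\sum\rho_pq_p>|\Omega|$;
\item interpolating, if $\sum\rho_pq_p<|\Omega|$.
\end{itemize}
Conversely, every sampling scheme $\sum m_p\Lambda_p$ has $\sum q_pD^+(\Lambda_p)\ge|\Omega|$, and every interpolating one has $\sum q_pD^-(\Lambda_p)\le|\Omega|$.
\end{theorem}

For general filters we also allow vector-valued functions. Let $V(\xi)\subseteq\CC^R$ be a measurable family of subspaces which is zero outside a bounded set, and put
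$$\HH=\{f\in L^2(\RR^n,\CC^R):\hat f(\xi)\in V(\xi)\text{ a.e.}\}.$$
For $1\le p\le s$ let $H_p(\xi):V(\xi)\to\CC^{q_p}$ be a bounded measurable family of linear maps. A \emph{point of type $p$} placed at $x$ records the vector
$$G_pf(x)=\int H_p(\xi)\hat f(\xi)\,e(x\cdot\xi)\,d\xi\in\CC^{q_p}.$$
A family $(\Lambda_1,\dots,\Lambda_s)$ of separated sets is sampling or interpolating according as $f\mapsto(G_pf|_{\Lambda_p})_p$ is bounded below on $\HH$ or maps $\HH$ onto $\ell^2$. We call $\rho\in[0,\infty)^s$ a \emph{sampling rate} if for every $\varepsilon>0$ some sampling family has $D^+(\Lambda_p)\le\rho_p+\varepsilon$ for all $p$. We call it an \emph{interpolation rate} if for every $\varepsilon>0$ some interpolating family has $D^-(\Lambda_p)\ge\rho_p-\varepsilon$ for all $p$.

For a system $E=(E_1,\dots,E_s)$ of subspaces $E_p\subseteq\CC^{q_p}$, set
$$V_E(\xi)=\{v\in V(\xi):H_p(\xi)v\in E_p\text{ for all }p\},\qquad \kappa(E)=\int\dim V_E(\xi)\,d\xi .$$
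We write $\full=(\CC^{q_1},\dots,\CC^{q_s})$ and $\kappa=\kappa(\full)=\int\dim V(\xi)\,d\xi$.

\begin{theorem}\label{main}
Let $\rho\in[0,\infty)^s$.
\begin{enumerate}
\item[(i)] The vector $\rho$ is a sampling rate if and only if there is $c>0$ with
\begin{equation}\label{U}
\sum_p|H_p(\xi)v|^2\ge c|v|^2\quad\text{for a.e. $\xi$ and all }v\in V(\xi),
\end{equation}
and
\begin{equation}\label{S}
\sum_p\rho_p\dim E_p\ge\kappa(E)\quad\text{for all }E.
\end{equation}
\item[(ii)] The vector $\rho$ is an interpolation rate if and only if
\begin{equation}\label{I}
\sum_p\rho_p\codim E_p\le\kappa-\kappa(E)\quad\text{for all }E.
\end{equation}
\end{enumerate}
\end{theorem}

When every $q_p$ equals $1$, the inequalities \eqref{S} and \eqref{I} are the necessary conditions of Venkataramani and Bresler \cite{VB} for multiple-input multiple-output sampling. Theorem \ref{main} shows that the whole of their density region can be approached.

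The main content of both theorems is the existence statement. Its difficulty is that the $q_p$ conditions attached to a point cannot be moved independently. The argument runs as follows.
\begin{itemize}
\item[a)] We decide, up to a bounded number of points, when general points of an algebraic torus give an injective or a surjective evaluation map (Proposition \ref{torus}).
\item[b)] A periodic set splits the problem into a family of such finite problems. For derivatives one choice of points solves all of them, and this gives Theorem \ref{fat} (Section \ref{secfat}).
\item[c)] For general filters one choice of points solves all of them outside a set of small measure. We treat that set by adding or deleting a sparse set of points, and this gives Theorem \ref{main} (Section \ref{secmain}).
\end{itemize}
Section \ref{secexc} describes the exceptions to the count of parameters. Section \ref{secfur} contains a comparison with lattices and a consequence for polynomials.

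\section{Preliminaries}

This section contains the algebraic statement on which the construction rests, and two analytic lemmas. Throughout the paper $q=q_1+\dots+q_s$ and $\one=(1,\dots,1)\in\ZZ^s$.

Let $A\subset\ZZ^n$ be finite, let $\VV=\bigoplus_{k\in A}V_k$ be a finite-dimensional complex vector space, and let $h_{pk}:V_k\to\CC^{q_p}$ be linear maps. For $z\in(\CC^*)^n$ define
$$T_p(z):\VV\to\CC^{q_p},\qquad T_p(z)v=\sum_{k\in A}z^kh_{pk}v_k .$$
For a system $E$ put
$$\VV_E=\bigoplus_{k\in A}\{v\in V_k:h_{pk}v\in E_p\text{ for all }p\}.$$
The monomials $z^k$ are linearly independent, so $v\in\VV_E$ if and only if $T_p(z)v\in E_p$ for all $p$ and all $z$.

A \emph{configuration of size} $N=(N_1,\dots,N_s)$ is a list $Z$ of points of $(\CC^*)^n$, of which $N_p$ have type $p$. Its \emph{evaluation map} sends $v\in\VV$ to the list of the vectors $T_p(z)v$, where $z\in Z$ and $p$ is the type of $z$. Let $K(Z)$ be the kernel. For general $Z$ of size $N$ and general $z$, in the Zariski sense, set
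$$k(N)=\dim K(Z),\qquad r_p(N)=\dim T_p(z)K(Z).$$
These numbers do not increase when an entry of $N$ increases.

The next lemma is a version, for a torus and several types of points, of the stationarity argument of Blomenhofer and Casarotti \cite{BC}. Earlier forms of that argument are in \cite{Ad,Ne}.

\begin{lemma}\label{stat}
Assume that $N_p\ge1$ and $r_p(N)=r_p(N-\one)$ for all $p$. Then there is a system $E$ such that
$$k(N)=\dim\VV_E-\sum_pN_p\dim E_p .$$
\end{lemma}

\begin{proof}
The formula $F_p(Z,z)=T_p(z)K(Z)$ defines a rational map to a Grassmannian of $\CC^{q_p}$. Let $Z'$ be obtained from $Z$ by deleting one point. Its size lies between $N-\one$ and $N$, and $K(Z)\subseteq K(Z')$. By the hypothesis,
\begin{equation}\label{delete}
F_p(Z,z)=T_p(z)K(Z')\quad\text{for general }(Z,z).
\end{equation}
Thus $F_p$ does not depend on the deleted point. That point was arbitrary, so $F_p$ depends only on $z$.

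Let $w\in(\CC^*)^n$ act on $\VV$ by $(wv)_k=w^kv_k$. Then $T_p(wz)v=T_p(z)(wv)$ and $K(wZ)=w^{-1}K(Z)$, whence $F_p(wZ,wz)=F_p(Z,z)$. It follows that $F_p$ is constant. Call its value $E_p$.

Now let $Z$ be general. By \eqref{delete} and continuity in $z$, all the spaces $K(Z')$ lie in $\VV_E$, and so does $K(Z)$. The evaluation map restricts to a map
$$\VV_E\to\bigoplus_pE_p^{N_p}$$
with kernel $K(Z)$. For $z\in Z$ the pair $(Z\setminus\{z\},z)$ is general. Hence $K(Z\setminus\{z\})$ maps onto the summand indexed by $z$, and to zero in the other summands. The restricted map is therefore onto, which gives the formula.
\end{proof}

\begin{proposition}\label{torus}
Let $Z$ be a general configuration of size $N$.
\begin{enumerate}
\item[(a)] If $N_p>q$ for all $p$, and $\dim\VV_E\le\sum(N_p-q)\dim E_p$ for all $E$, then the evaluation map of $Z$ is injective.
\item[(b)] If $\dim\VV-\dim\VV_E>\sum(N_p+q+1)\codim E_p$ for all $E\ne\full$, then the evaluation map of $Z$ is onto.
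\end{enumerate}
The same conclusions hold for almost every configuration in the unit torus.
\end{proposition}

\begin{proof}
(a) The $q+2$ integers $\sum_pr_p(N-j\one)$, $0\le j\le q+1$, form a monotone sequence in $[0,q]$. Two consecutive ones are equal. Since each $r_p$ is monotone, Lemma \ref{stat} applies to $N'=N-j\one$ for some $0\le j\le q$. It gives
$$k(N)\le k(N')=\dim\VV_E-\sum N'_p\dim E_p\le0 .$$

(b) In the same way the lemma applies to $N'=N+j\one$ for some $1\le j\le q+1$. Then
$$\dim\VV-\sum N'_pq_p\le k(N')=\dim\VV_E-\sum N'_p\dim E_p ,$$
so $\dim\VV-\dim\VV_E\le\sum N'_p\codim E_p$. The hypothesis forces $E=\full$. Hence $k(N')=\dim\VV-\sum N'_pq_p$. The evaluation map is thus onto for the size $N'$, and therefore for the size $N$.

Finally, the zeros of a non-zero Laurent polynomial have measure zero in the unit torus.
\end{proof}

\begin{remark}\label{PP}
If $\Lambda$ is separated and $\Omega$ is bounded, the Plancherel--P\'olya inequality gives $\sum_{\lambda\in\Lambda}|g(\lambda)|^2\le C\|g\|^2$ for all $g\in\PW(\Omega)$. So all our restriction operators are bounded. Such an operator is bounded below exactly when the vectors representing its coordinates form a frame, and it is onto exactly when they form a Riesz sequence.
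\end{remark}

The necessary conditions come from the following form of Landau's theorem. We use the method of Nitzan and Olevskii \cite{NO}.

\begin{lemma}\label{landau}
Let $\HH$ and $\kappa$ be attached to a family $V(\xi)$ as in the introduction. Let $g_1,\dots,g_J\in\HH$, let $\Lambda_1,\dots,\Lambda_J$ be separated, and consider the translates $g_j(\cdot-\lambda)$ with $\lambda\in\Lambda_j$.
\begin{enumerate}
\item[(a)] If they form a frame of $\HH$, then $\sum D^+(\Lambda_j)\ge\kappa$.
\item[(b)] If they form a Riesz sequence, then $\sum D^-(\Lambda_j)\le\kappa$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call the translates $u_i$ and their centres $\lambda_i$. In both cases they form a frame of their closed span. Let $P$ be the projection on this span and $(u_i^*)$ the canonical dual frame. Then $0\le\langle u_i,u_i^*\rangle\le1$, and $\langle u_i,u_i^*\rangle=1$ in case (b).

Let $k_{x,a}\in\HH$ represent the $a$-th coordinate of $f(x)$. Then $\sum_a\|k_{x,a}\|^2=\kappa$, and
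$$\pi(x):=\sum_i\langle u_i(x),u_i^*(x)\rangle_{\CC^R}=\sum_a\|Pk_{x,a}\|^2 .$$
So $\pi=\kappa$ in case (a), and $\pi\le\kappa$ in case (b). Both assertions will follow once we show that
\begin{equation}\label{trace}
\int_Q\pi(x)\,dx=\sum_{\lambda_i\in Q}\langle u_i,u_i^*\rangle+o(|Q|)
\end{equation}
as the side of the cube $Q$ tends to infinity.

Let $\nu_j(y)$ be the number of $\lambda\in\Lambda_j$ such that exactly one of $\lambda$, $\lambda+y$ lies in $Q$. The ratio $\nu_j(y)/|Q|$ is uniformly bounded, and tends to $0$ for each $y$. By dominated convergence,
$$\sum_{\lambda_i\notin Q}\int_Q|u_i|^2+\sum_{\lambda_i\in Q}\int_{\RR^n\setminus Q}|u_i|^2=\sum_j\int|g_j(y)|^2\nu_j(y)\,dy=o(|Q|).$$
The same expression with $u_i^*$ in place of $u_i$ is $O(|Q|)$, because the upper frame bound of $(u_i^*)$ controls both $\sum_i|u_i^*(x)|^2$ and $\|u_i^*\|$. The Cauchy--Schwarz inequality now gives \eqref{trace}.
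\end{proof}

\begin{remark}\label{KS}
Nitzan, Olevskii and Ulanovskii \cite{NOU} deduced the following statement from the solution of the Kadison--Singer problem \cite{MSS}. There are absolute constants $c_0,C_0>0$ such that every $b\times a$ matrix $U$, with orthonormal columns and with rows of equal length, has a submatrix $U_J$, formed by a set $J$ of rows, for which
$$c_0\frac ab|w|^2\le|U_Jw|^2\le C_0\frac ab|w|^2\qquad(w\in\CC^a).$$
\end{remark}

Put $I=[0,1)^n$ and $\check\varphi(\gamma)=\int_I\varphi(\theta)e(\gamma\cdot\theta)\,d\theta$ for $\gamma\in\ZZ^n$. The next lemma is essentially in \cite{NOU}. We give the proof in the form that we need.

\begin{lemma}\label{sparse}
Let $S\subset I$ be measurable with $|S|<\eta$. There are $\Gamma\subseteq\ZZ^n$ and $c>0$ such that $D^+(\Gamma)\le C_0\eta$ and
$$\sum_{\gamma\in\Gamma}|\check\varphi(\gamma)|^2\ge c\|\varphi\|^2\quad\text{for all }\varphi\in L^2(S).$$
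\end{lemma}

\begin{proof}
First let $O$ be the union of the cubes $(k+I)/t$ for $k$ in a subset $A$ of $\{0,\dots,t-1\}^n$. Apply Remark \ref{KS} to the matrix $U=(t^{-n/2}e(j\cdot k/t))$, where $j\in\{0,\dots,t-1\}^n$ and $k\in A$, and put $\Gamma=J+t\ZZ^n$. For $\varphi\in L^2(O)$ Parseval's identity gives
$$\sum_{\gamma\in\Gamma}|\check\varphi(\gamma)|^2=\int_{I/t}\big|U_J\big(\varphi(\theta+k/t)\big)_{k\in A}\big|^2\,d\theta .$$
Hence
\begin{equation}\label{frame}
c_0|O|\,\|\varphi\|^2\le\sum_{\gamma\in\Gamma}|\check\varphi(\gamma)|^2\le C_0|O|\,\|\varphi\|^2\qquad(\varphi\in L^2(O)).
\end{equation}

Now choose a relatively open set $O\subseteq I$ containing $S$, with $0<|O|<\eta$. It is an increasing union of finite unions $O_\nu$ of dyadic cubes. Along a subsequence, the indicator functions of the corresponding sets $\Gamma_\nu$ converge pointwise to that of a set $\Gamma$. By dominated convergence, \eqref{frame} holds for $O$ and $\Gamma$ when $\varphi$ lies in some $L^2(O_\nu)$. By density it holds on $L^2(O)$.

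To bound $D^+(\Gamma)$, fix a unit vector $\varphi\in L^2(O)$. Multiplying it by exponentials, we get $\sum_{\gamma\in\Gamma}|\check\varphi(\gamma-\beta)|^2\le C_0\eta$ for every $\beta\in\ZZ^n$. Summing over the $\beta$ within distance $b$ of a large cube gives
$$D^+(\Gamma)\sum_{|\beta|\le b}|\check\varphi(\beta)|^2\le C_0\eta .$$
It remains to let $b\to\infty$.
\end{proof}

\section{The proof of Theorem \ref{fat}}\label{secfat}

We first decompose the restriction to a periodic set, in the general setting of Theorem \ref{main}. For simple points this decomposition is standard, and so is its use with general translates of a lattice; see for instance \cite{Ko}.

Fix an integer $M\ge1$. For $\theta\in I$ and $k\in\ZZ^n$ write $\xi_k=(\theta+k)/M$, and put
$$\VV_\theta=\bigoplus_kV(\xi_k),\qquad\VV_{\theta,E}=\bigoplus_kV_E(\xi_k).$$
These spaces have finite dimension. A function $f\in\HH$ is the same thing as a square-integrable family of vectors $f_\theta=(\hat f(\xi_k))_k\in\VV_\theta$, and
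\begin{equation}\label{norm}
\|f\|^2=M^{-n}\int_I|f_\theta|^2\,d\theta .
\end{equation}
Given finite sets $X_p\subset[0,M)^n$, define a linear map $B_\theta$ on $\VV_\theta$ by
\begin{equation}\label{B}
(B_\theta v)_{p,x}=\sum_ke(x\cdot\xi_k)H_p(\xi_k)v_k\qquad(1\le p\le s,\ x\in X_p).
\end{equation}
Up to the factors $e(x\cdot\theta/M)$, this is the evaluation map of Proposition \ref{torus} at the points $(e(x_1/M),\dots,e(x_n/M))$, with $h_{pk}=H_p(\xi_k)$. For $\gamma\in\ZZ^n$ we have
\begin{equation}\label{coeff}
G_pf(x+M\gamma)=M^{-n}\int_I(B_\theta f_\theta)_{p,x}\,e(\gamma\cdot\theta)\,d\theta ,
\end{equation}
and therefore
\begin{equation}\label{pars}
\sum_p\ \sum_{\lambda\in X_p+M\ZZ^n}|G_pf(\lambda)|^2=M^{-2n}\int_I|B_\theta f_\theta|^2\,d\theta .
\end{equation}
So the family $(X_p+M\ZZ^n)_p$ is sampling if the maps $B_\theta$ are bounded below uniformly in $\theta$. It is interpolating if their adjoints are, since then $B_\theta^*(B_\theta B_\theta^*)^{-1}$ is a bounded measurable right inverse.

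\begin{proof}[Proof of Theorem \ref{fat}]
Here $V(\xi)=\CC$ on $\Omega$, and $H_p(\xi)=((2\pi i\xi)^\alpha)_{|\alpha|<m_p}$. The converse part follows from Remark \ref{PP} and Lemma \ref{landau}, with each $\Lambda_p$ repeated $q_p$ times.

Let $A^+$ be the set of $k\in\ZZ^n$ such that the cube $(k+[0,1]^n)/M$ meets $\Omega$, and let $A^-$ be the set of those for which it lies in $\Omega$. The boundary of $\Omega$ has measure zero, so
$$\#A^\pm=(|\Omega|+o(1))M^n\qquad(M\to\infty).$$
Moreover $\CC^{A^-}\subseteq\VV_\theta\subseteq\CC^{A^+}$ for every $\theta\in I$.

Take $A=A^+$ if $\sum\rho_pq_p>|\Omega|$, and $A=A^-$ if $\sum\rho_pq_p<|\Omega|$. Put $\VV=\CC^A$. Formula \eqref{B} defines $B_\theta$ on $\VV$ for all $\theta\in[0,1]^n$. The vector $B_\theta v$ lists the derivatives of order less than $m_p$, at the points of $X_p$, of the function
$$e(x\cdot\theta/M)\sum_{k\in A}v_k\,e(k\cdot x/M).$$
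The first factor has no zeros. Hence the kernel of $B_\theta$ on $\VV$, and with it the rank, does not depend on $\theta$.

We apply Proposition \ref{torus} at $\theta=0$, with $N_p=\lfloor\rho_pM^n\rfloor$. If $E_p\neq\CC^{q_p}$, the points $k$ with $H_p(k/M)\in E_p$ are zeros of a non-zero polynomial of degree less than $m_p$. Since $A$ lies in a cube of side $O(M)$, we get
$$\dim\VV_E=O(M^{n-1})\quad\text{uniformly for }E\ne\full .$$
Also $\VV_E=0$ for $E=0$, because one entry of $H_p$ is the constant $1$.

Suppose that $\sum\rho_pq_p>|\Omega|$ and that $M$ is large. The inequality in (a) holds for $E=0$. It holds for $E=\full$ by the estimate for $\#A^+$. It holds for the other systems because every $N_p$ has order $M^n$. So $B_0$ is injective for almost every choice of the sets $X_p$.

Suppose instead that $\sum\rho_pq_p<|\Omega|$. For large $M$ and $E\ne\full$,
$$\dim\VV-\dim\VV_E\ge\#A^--O(M^{n-1})>\sum(N_p+q+1)q_p .$$
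By (b), $B_0$ is onto for almost every choice of the sets $X_p$.

Thus $B_\theta$ is injective on $\CC^{A^+}$ for all $\theta\in[0,1]^n$ in the first case, and it is onto already on $\CC^{A^-}$ for all $\theta\in[0,1]^n$ in the second. By continuity and compactness, $B_\theta$, respectively $B_\theta^*$, is bounded below uniformly in $\theta$. The inclusions $\CC^{A^-}\subseteq\VV_\theta\subseteq\CC^{A^+}$ transfer these bounds to $\VV_\theta$.
\end{proof}

\section{The proof of Theorem \ref{main}}\label{secmain}

For general filters the rank of $B_\theta$ depends on $\theta$, and the dimensions of the spaces $\VV_{\theta,E}$ are under control only for most $\theta$. Let $\bar\kappa(E)$ be the supremum of $\kappa(E')$ over the systems $E'$ with $\dim E'_p=\dim E_p$ for all $p$. Conditions \eqref{S} and \eqref{I} do not change if $\kappa(E)$ is replaced by $\bar\kappa(E)$.

\begin{lemma}\label{count}
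Fix $\delta>0$. Let $I_M$ be the set of $\theta\in I$ such that
$$\dim\VV_\theta\ge(\kappa-\delta)M^n\qquad\text{and}\qquad\dim\VV_{\theta,E}\le(\bar\kappa(E)+\delta)M^n\quad\text{for all }E.$$
Then $|I_M|\to1$ as $M\to\infty$.
\end{lemma}

\begin{proof}
For $\varphi\in L^1(\RR^n)$, the sums $M^{-n}\sum_k\varphi((\theta+k)/M)$ tend to $\int\varphi$ in $L^1(I)$. Indeed this is clear for continuous $\varphi$ of compact support, and the operators involved have norm at most $1$.

The systems with given dimensions form a product of Grassmannians. For a closed ball $\mathcal B$ in this product, with centre $E^0$, put
$$\varphi_{\mathcal B}(\xi)=\max_{E\in\mathcal B}\dim V_E(\xi).$$
The dimension of a kernel is upper semicontinuous. Hence $\varphi_{\mathcal B}$ is measurable, and it decreases pointwise to $\dim V_{E^0}(\xi)$ as the radius tends to $0$. For a small radius we thus have $\int\varphi_{\mathcal B}\le\kappa(E^0)+\delta/2$. Finitely many such balls cover all systems. We conclude by applying the first paragraph to the finitely many functions $\varphi_{\mathcal B}$ and to $\dim V(\xi)$.
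\end{proof}

\begin{proof}[Proof of Theorem \ref{main}: necessity]
Let $(\Lambda_p)$ be sampling. By Remark \ref{PP}, $\|f\|^2\le C\sum\|G_pf\|^2$ for all $f\in\HH$, and this gives \eqref{U}.

Fix $E$, and let $\HH_E\subseteq\HH$ be the space attached to the family $V_E(\xi)$. For $f\in\HH_E$ the function $G_pf$ takes its values in $E_p$. Consider the functionals $\langle G_pf(\lambda),w\rangle$, where $\lambda\in\Lambda_p$ and $w$ runs over an orthonormal basis of $E_p$. On $\HH_E$ they are represented by a frame of translates, with $\dim E_p$ generators attached to $\Lambda_p$. Lemma \ref{landau}(a) gives $\sum D^+(\Lambda_p)\dim E_p\ge\kappa(E)$. Hence every sampling rate satisfies \eqref{S}.

Let $(\Lambda_p)$ be interpolating, and let $w$ run over an orthonormal basis of $E_p^\perp$ instead. The functionals are now represented by a Riesz sequence, made of translates of the functions with Fourier transform $H_p(\xi)^*w$. This vector lies in the orthogonal complement of $V_E(\xi)$ in $V(\xi)$. Lemma \ref{landau}(b), applied to the family of these complements, gives $\sum D^-(\Lambda_p)\codim E_p\le\kappa-\kappa(E)$. Hence every interpolation rate satisfies \eqref{I}.
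\end{proof}

\begin{proof}[Proof of Theorem \ref{main}: sufficiency in {\rm(i)}]
Assume \eqref{U} and \eqref{S}, and fix $\varepsilon>0$. Choose an integer $L$ such that $V(\xi)=0$ outside $(-L/2,L/2)^n$, and choose $\eta>0$ with $C_0L^n\eta\le\varepsilon/2$. Put $N_p=\lfloor(\rho_p+\varepsilon/2)M^n\rfloor$, and apply Lemma \ref{count} with $\delta=\varepsilon/4$. Fix $M$ so large that $|I\setminus I_M|<\eta$ and $N_p-q\ge(\rho_p+\varepsilon/4)M^n$ for all $p$.

For $\theta\in I_M$ and $E\ne0$, condition \eqref{S} gives
$$\dim\VV_{\theta,E}\le\Big(\sum\rho_p\dim E_p+\frac\varepsilon4\Big)M^n\le\sum(N_p-q)\dim E_p .$$
For $E=0$ we have $\VV_{\theta,E}=0$ for almost all $\theta$, by \eqref{U}. So for almost every $\theta\in I_M$, Proposition \ref{torus}(a) shows that $B_\theta$ is injective for almost every choice of sets $X_p$ with $\#X_p=N_p$. By Fubini's theorem we can fix these sets so that $B_\theta$ is injective for almost every $\theta\in I_M$. Hence there are $\sigma>0$ and a measurable set $S\subset I$ with $|S|<\eta$ such that
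$$|B_\theta v|\ge\sigma|v|\qquad(\theta\in I\setminus S,\ v\in\VV_\theta).$$

Let $\Gamma$ be given by Lemma \ref{sparse}. Choose $y$ such that $y+L^{-1}\ZZ^n$ misses all the sets $X_p$, and put
$$Y_0=y+L^{-1}\{0,\dots,LM-1\}^n,\qquad Y=Y_0+M\Gamma,\qquad\Lambda_p=(X_p+M\ZZ^n)\cup Y.$$
Each $\Lambda_p$ lies in finitely many cosets of $M\ZZ^n$, so it is separated. Moreover
$$D^+(\Lambda_p)\le N_pM^{-n}+L^nD^+(\Gamma)\le\rho_p+\varepsilon .$$

We check that this family is sampling. Write $f=f'+f''$, where $f'_\theta=0$ on $S$ and $f''_\theta=0$ off $S$, and let $\Sigma(f)=\sum_p\sum_{\lambda\in\Lambda_p}|G_pf(\lambda)|^2$. Discarding $S$ from the integral in \eqref{pars}, and using \eqref{norm}, we get
\begin{equation}\label{good}
\Sigma(f)\ge\sigma^2M^{-n}\|f'\|^2 .
\end{equation}
For $x\in Y_0$, the computation giving \eqref{coeff} shows that each coordinate of the sequence $\gamma\mapsto G_pf''(x+M\gamma)$ has the form $\check\varphi$ with $\varphi\in L^2(S)$. Using Lemma \ref{sparse}, Parseval's identity on $(-L/2,L/2)^n$ and \eqref{U}, in this order, we find $c_1,c_2>0$ with
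$$\sum_p\sum_{\lambda\in Y}|G_pf''(\lambda)|^2\ge c_1\sum_p\sum_{\lambda\in y+L^{-1}\ZZ^n}|G_pf''(\lambda)|^2=c_1L^n\sum_p\|G_pf''\|^2\ge c_2\|f''\|^2 .$$
Since $f''=f-f'$, Remark \ref{PP} bounds the left side by $2\Sigma(f)+C\|f'\|^2$. Together with \eqref{good}, this gives $\|f\|^2\le C'\Sigma(f)$ with $C'$ independent of $f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}: sufficiency in {\rm(ii)}]
Assume \eqref{I}. If $\rho_p=0$ we take $\Lambda_p=\emptyset$ and discard the type $p$. Condition \eqref{I} is preserved, as one sees by taking $E_p=\CC^{q_p}$. So we may suppose that $0<\varepsilon<\min\rho_p$.

Choose $\eta>0$ with $C_0\eta\max\rho_p\le\varepsilon/2$. Put $N_p=\lceil(\rho_p-\varepsilon/2)M^n\rceil$, and apply Lemma \ref{count} with $\delta=\varepsilon/8$. Fix $M$ so large that $|I\setminus I_M|<\eta$ and $N_p+q+1<(\rho_p-\varepsilon/4)M^n$ for all $p$. For $\theta\in I_M$ and $E\ne\full$,
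$$\dim\VV_\theta-\dim\VV_{\theta,E}\ge\Big(\sum\rho_p\codim E_p-\frac\varepsilon4\Big)M^n>\sum(N_p+q+1)\codim E_p .$$
By Proposition \ref{torus}(b) and Fubini's theorem, we can fix sets $X_p$ with $\#X_p=N_p$ such that $B_\theta$ is onto for almost every $\theta\in I_M$. Hence there is a measurable set $S\subset I$ with $|S|<\eta$, outside which the right inverse $B_\theta^*(B_\theta B_\theta^*)^{-1}$ exists and is uniformly bounded.

Let $\Gamma$ be given by Lemma \ref{sparse}, and put $\Lambda_p=X_p+M(\ZZ^n\setminus\Gamma)$. Then
$$D^-(\Lambda_p)\ge N_pM^{-n}(1-C_0\eta)\ge\rho_p-\varepsilon .$$
Data on this family are square-summable sequences $a_{p,x}:\ZZ^n\setminus\Gamma\to\CC^{q_p}$, with $x\in X_p$. The exponentials $e(-\gamma\cdot\theta)$, $\gamma\in\Gamma$, form a frame of $L^2(S)$. So every function in $L^2(S)$ is a combination of them with square-summable coefficients. We can therefore extend each $a_{p,x}$ to a square-summable sequence on $\ZZ^n$ in such a way that
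$$\varphi_{p,x}(\theta)=\sum_{\gamma\in\ZZ^n}a_{p,x}(\gamma)\,e(-\gamma\cdot\theta)$$
vanishes on $S$. Let $\varphi=(\varphi_{p,x})$, and define $f\in\HH$ by
$$f_\theta=0\quad(\theta\in S),\qquad f_\theta=M^nB_\theta^*(B_\theta B_\theta^*)^{-1}\varphi(\theta)\quad(\theta\notin S).$$
Then $B_\theta f_\theta=M^n\varphi(\theta)$ almost everywhere. By \eqref{coeff}, $G_pf(x+M\gamma)=a_{p,x}(\gamma)$ for all $\gamma$. Thus $(\Lambda_p)$ is interpolating.
\end{proof}

\section{The exceptions to the count of parameters}\label{secexc}

Consider scalar functions and a single type of point, as in the problem of Papoulis. Thus $\HH=\PW(\Omega)$ for a bounded measurable set $\Omega$, and $H:\Omega\to\CC^q$ is measurable. We assume that $|H|$ is bounded above and away from zero. The expected critical density is $|\Omega|/q$.

\begin{theorem}\label{exc}
The least sampling rate and the greatest interpolation rate are
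$$\rho_{\mathrm s}=\sup_{E\ne0}\frac{|H^{-1}(E)|}{\dim E},\qquad\rho_{\mathrm i}=\inf_{E\ne\CC^q}\frac{|\Omega\setminus H^{-1}(E)|}{\codim E},$$
where $E$ runs over the subspaces of $\CC^q$. If
\begin{equation}\label{conc}
|H^{-1}(E)|\le\frac{\dim E}{q}\,|\Omega|\quad\text{for all }E,
\end{equation}
then $\rho_{\mathrm i}=\rho_{\mathrm s}=|\Omega|/q$. Otherwise $\rho_{\mathrm i}<|\Omega|/q<\rho_{\mathrm s}$.
\end{theorem}

\begin{proof}
Here $\kappa(E)=|H^{-1}(E)|$, so the formulas follow from Theorem \ref{main}. The subspace $E=\CC^q$ in the first formula, and $E=0$ in the second, give the value $|\Omega|/q$. For any other $E$, the inequality in \eqref{conc} says both that the first quotient is at most $|\Omega|/q$ and that the second is at least $|\Omega|/q$.
\end{proof}

For an exception, let $\Omega=[-1,2]$ and record $f$ together with its Hilbert transform. Then $H(\xi)=(1,-i\operatorname{sgn}\xi)$. The expected density is $3/2$, while $\rho_{\mathrm s}=2$ and $\rho_{\mathrm i}=1$.

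There are no exceptions when the entries of $H$ are linearly independent real-analytic functions on a connected open set containing $\Omega$. Indeed $H^{-1}(E)$ then has measure zero for every $E\ne\CC^q$. This applies to the derivatives of order less than $m$, now for every bounded measurable spectrum. It also applies to rigid bunches $f(\lambda+a_1),\dots,f(\lambda+a_q)$ with distinct $a_j\in\RR^n$.

\begin{remark}
Let $n\ge2$, and let $\HH$ be the space of divergence-free vector fields with spectrum in $\Omega$. Suppose that each point records all $n$ components. For a subspace $E\neq0$ of $\CC^n$ we have $\dim V_E(\xi)=\dim E-1$ almost everywhere on $\Omega$. By Theorem \ref{main}, the critical density is $(1-1/n)|\Omega|$, both for sampling and for interpolation.
\end{remark}

\section{Further remarks}\label{secfur}

Our theorems approach the critical density and make no claim at that density itself. The proofs give no explicit value for the stability constants.

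\begin{remark}\label{lattices}
Let $\Omega$ be a ball in $\RR^n$, $n\ge2$, and let $q=\binom{n+m-1}{n}$. The periodic sets of Theorem \ref{fat} cannot be replaced by lattices. Suppose that $m\Lambda$ is sampling for a lattice $\Lambda$. The decomposition of Section \ref{secfat}, with $\Lambda$ in place of $M\ZZ^n$, shows that the translates of $\Omega$ by the dual lattice cover almost every point at most $q$ times. In particular the non-zero dual vectors have length bounded below in terms of $\Omega$ and $q$.

If the densities of such lattices tended to $|\Omega|/q$, Mahler's compactness theorem would give a lattice whose translates of $\Omega$ cover almost every point exactly $q$ times. This is impossible, because the covering multiplicity jumps by one across a general point of $\partial\Omega$.
\end{remark}

Finally, the proof of Theorem \ref{fat} gives Hermite interpolation matrices which are almost square and whose condition numbers do not grow with the degree. Write $\vartheta_j=z_j\,\partial/\partial z_j$.

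\begin{corollary}
Fix $n,m\ge1$ and $\varepsilon>0$, and let $q=\binom{n+m-1}{n}$. There is $C>0$ with the following property. For every large $d$ there is a set $Z$ of at most $(1+\varepsilon)\binom{n+d}{n}/q$ points of the unit torus of $\CC^n$ such that
$$C^{-1}\sum_a|c_a|^2\le\frac1{\#Z}\sum_{z\in Z}\ \sum_{|\alpha|<m}d^{-2|\alpha|}\,|\vartheta^\alpha F(z)|^2\le C\sum_a|c_a|^2$$
for every polynomial $F=\sum c_az^a$ of degree at most $d$.
\end{corollary}

\begin{proof}
Let $\Omega$ be the standard simplex, of volume $1/n!$. Take $M$ and $X=X_1$ as in the proof of Theorem \ref{fat}, with $s=1$ and $\rho_1=(1+\varepsilon/2)/(n!\,q)$. Put $t=\lceil d/M\rceil$ and $\psi(x)=(e(x_j/(tM)))_{1\le j\le n}$, and let
$$Z=\psi\big(X+M\{0,\dots,t-1\}^n\big).$$
Then $\#Z=t^n\#X\le\rho_1(tM)^n$, which gives the required bound for large $d$.

The function $f=F\circ\psi$ has frequencies $a/(tM)\in\Omega$. Write each of them as $(\theta+k)/M$, with $\theta\in I\cap t^{-1}\ZZ^n$ and $k\in A^+$. This groups the coefficients of $F$ into vectors $c_\theta\in\CC^{A^+}$. Parseval's identity on $(\ZZ/t\ZZ)^n$ gives
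$$t^{-n}\sum_{x\in X}\ \sum_{\gamma\in\{0,\dots,t-1\}^n}\ \sum_{|\alpha|<m}|\partial^\alpha f(x+M\gamma)|^2=\sum_\theta|B_\theta c_\theta|^2 .$$
The maps $B_\theta$ are bounded above and below on $\CC^{A^+}$, uniformly in $\theta$. The result follows, since $\partial^\alpha f=(2\pi i/(tM))^{|\alpha|}(\vartheta^\alpha F)\circ\psi$ and $tM/d\to1$.
\end{proof}

\end{document}
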